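\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}
\newtheorem*{example}{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Proj}{\mathbf P}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CS}{\mathcal S}
\newcommand{\CB}{\mathcal B}
\newcommand{\CV}{\mathcal V}
\newcommand{\CO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
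\newcommand{\ud}{\overline{\mathrm d}}
\newcommand{\ld}{\underline{\mathrm d}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ht}{ht}

\title[Density regularity of homogeneous curves]{Density regularity of homogeneous curves and an exceptional family of conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which homogeneous equations in three variables, and more generally which projective curves, have non-trivial solutions in every set of positive upper density. We prove a converse to the theorems of Roth and Szemer\'edi: besides translation-invariant linear patterns, the only candidates are the plane conics whose three coordinate discriminants define the same quadratic field. This completes the classification for curves in four or more variables and for irreducible ternary forms of degree other than two. We also show that these conics are true exceptions. They are the only non-degenerate non-linear irreducible curves for which every set of density close enough to one contains infinitely many non-proportional solutions.
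\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
\subsection{Introduction}
Roth~\cite{Roth} proved that a translation-invariant linear equation in three variables has non-trivial solutions in every set of integers of positive upper density, and Szemer\'edi~\cite{Sz} proved the same for arithmetic progressions of any length. In projective terms, these are theorems about lines through the point $\one:=(1:\cdots:1)$. We ask what happens when the line is replaced by another curve.

Throughout, $s\geq 3$, and a \emph{curve} is an algebraic subset of $\Proj^{s-1}$ of pure dimension one that is defined over $\Q$. Irreducibility is understood over $\Q$, while \emph{lines} and \emph{conics} are geometrically irreducible curves of degree one and two. For $s=3$, a curve is given by one homogeneous equation in three variables.

\begin{definition}
A \emph{solution} of a curve $C$ is a vector $x\in\N^s$ that represents a point of $C$. It is \emph{non-trivial} if its coordinates are distinct, and its \emph{height} is
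$$\Ht(x):=\max(x_1,\dots,x_s)/\gcd(x_1,\dots,x_s).$$
We call $C$ \emph{density regular} if every subset of $\N$ of positive upper density contains the coordinates of a non-trivial solution.
\end{definition}

\begin{problem}\label{Pr:main}
Determine the density regular curves.
\end{problem}

Looking at the integers congruent to $1$ modulo a large prime, one sees that such a curve must pass through $\one$. For equations in many variables, the corresponding condition is often sufficient. Browning and Prendiville~\cite{BP} showed this for diagonal quadratic equations in at least five variables; see~\cite{CPV} for recent work in this direction.

For non-linear equations in three variables, we know only of results on individual examples. The equation $xz=y^2$ has no non-trivial squarefree solutions, and Rankin~\cite{Ra} found denser sets without solutions. For $x^2+y^2=2z^2$, Gyarmati and Ruzsa~\cite{GR} constructed subsets of $[N]$ of size $\gg N/\sqrt{\log\log N}$ without non-trivial solutions, by controlling the number of prime factors in residue classes. The possibility that this equation is density regular is raised in~\cite[Section~1]{Fr}. Harmonic progressions $1/x+1/z=2/y$ can be avoided by a positive proportion of $[N]$, according to recent work of Sawin~\cite{Sa}.\footnote{We cite this preprint from memory. Our proofs do not depend on it.}

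\subsection{Main results}
It turns out that the answer depends on the fields over which the curve meets the coordinate hyperplanes.

\begin{definition}
A conic $\Phi(x,y,z)=0$ in $\Proj^2$ is \emph{exceptional} if the three binary forms
$$\Phi(0,y,z),\qquad \Phi(x,0,z),\qquad \Phi(x,y,0)$$
are irreducible over $\Q$ and have the same splitting field. For $s\geq4$, no curve is called exceptional. An irreducible curve is \emph{non-degenerate} if it has a solution and no two coordinates are proportional on it.
\end{definition}

\begin{example}
The conic $x^2+y^2+z^2=5(xy+yz+zx)$ is exceptional, with field $\Q(\sqrt{21})$, and has the solution $(3,5,41)$. The conic
\begin{equation}\label{E:model}
(z-x)^2=4(x+z-2y)(4y-x-z)
\end{equation}
is exceptional, with field $\Q(i)$, and passes through $\one$. A diagonal conic with a solution is never exceptional, because its three discriminants do not have the same sign.
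\end{example}

Let $\CQ:=\{1\}\cup\P$, and for $q\in\CQ$ let $\N_q:=\{n\in\N\colon n\equiv1\pmod q\}$. Our main result is the following dichotomy.

\begin{theorem}\label{T:main}
Let $C$ be a non-degenerate irreducible curve.
\begin{enumerate}[\upshape(i)]
\item Suppose that $C$ is neither a line nor an exceptional conic. Then for every $\e>0$ there exists $H$ with the following property. For every $q\in\CQ$ there is a set $A\subset\N_q$ with $\ld(A)\geq(1-\e)/q$ that contains no solution of height greater than $H$.
\item Suppose that $C$ is a line or an exceptional conic. Then there exists $c>0$ such that every $A\subset\N$ with $\ud(A)>1-c$ contains non-trivial solutions of arbitrarily large height. If $\one\in C$, the same conclusion holds for every sufficiently large prime $q$ and every $A\subset\N_q$ with $\ud(A)>(1-c)/q$.
\end{enumerate}
\end{theorem}

\begin{rmk}
A set of density close to one contains a dilate of any given solution, so the content of (ii) is that $c$ depends neither on the height nor on $q$. Part (i) shows that this is a special property. For instance, some set of lower density at least $0.99$ contains the sides of only finitely many right triangles up to similarity.
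\end{rmk}

We deduce an answer to Problem~\ref{Pr:main} for every curve without an exceptional component through $\one$. This includes all curves when $s\geq4$, all irreducible ternary forms of degree other than two, and all diagonal ternary equations.

\begin{corollary}\label{C:converse}
Let $C$ be a curve, none of whose components is an exceptional conic through $\one$. Then $C$ is density regular if and only if it contains a line through $\one$ that has a non-trivial solution.
\end{corollary}

\begin{proof}
Such a line contains all the points $(n+c_1d:\cdots:n+c_sd)$ for some distinct integers $c_1,\dots,c_s$, so it is density regular by Szemer\'edi's theorem.

Suppose that there is no such line, and let $C_1,\dots,C_j$ be the irreducible components that have non-trivial solutions. We may assume that $j\geq1$. If $\one\notin C_i$, some integral form vanishes on $C_i$ but not at $(1,\dots,1)$, so $C_i$ has no solution in $\N_q$ for large primes $q$. If $\one\in C_i$, two proportional coordinates on $C_i$ would be equal, so $C_i$ is non-degenerate. We apply Theorem~\ref{T:main}(i) to these components with $\e=1/(2j)$, choose a large prime $q$ exceeding all the resulting values of $H$, and intersect the resulting sets. This gives a set $A\subset\N_q$ with $\ld(A)\geq1/(2q)$ in which all non-trivial solutions have height less than $q$. But a vector in $\N_q^s$ of height less than $q$ is constant.
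\end{proof}

\subsection{Proof strategy}
Curves of degree at least three have so few rational points that their solutions can be removed one at a time. The solutions of a conic are essentially the vectors
$$\big(kP_1(v),\dots,kP_s(v)\big),\qquad k\in\N,\ v\in\Z^2,$$
where the $P_i$ are binary quadratic forms. About $N\log N$ of them lie in $[N]^s$, which is too many by a logarithm.

For part (i), we first discard the integers that have an abnormal number of prime factors of some splitting type below some scale. We then count the surviving solutions by Rankin's trick and a sieve. Outside the exceptional case this saves $(\log N)^{\gamma}$ with $\gamma>1$. The use of normal orders to save a power of the logarithm goes back to Erd\H os's work on the multiplication table and is developed systematically in~\cite{HT}. The closest applications to solution-free sets are those in~\cite{GR,Sa}.

For part (ii), we construct a measure on the solutions whose three marginals have densities bounded in $L^2$. The main task is to count pairs of vectors with $P_i(v)=P_i(v')$. They are related by an element of norm one in the common splitting field. We parametrize this element by Hilbert's Theorem~90 and sieve twice, first in $v$ and then in the parameter. Truncating a second moment according to the number of prime factors is familiar from the work of Maier and Tenenbaum~\cite{MT}.

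\subsection{An open problem}
Theorem~\ref{T:main} covers all non-degenerate irreducible curves, but for exceptional conics it only concerns sets of large relative density. One case of Problem~\ref{Pr:main} is therefore not settled here.

\begin{problem}
Is every exceptional conic through $\one$, for example \eqref{E:model}, density regular?
\end{problem}

A positive answer would have to handle the level sets of the Liouville function, which our sieve argument cannot distinguish.

\subsection{Notational conventions}
We write $\N:=\{1,2,\dots\}$ and $[N]:=\{1,\dots,N\}$. The set of primes is $\P$, the letter $p$ always denotes a prime, $\nu_p$ is the $p$-adic valuation, and $\omega(n)$ is the number of distinct prime factors of $n$. Upper and lower natural density are denoted by $\ud$ and $\ld$. We use $\|\cdot\|$ for the maximum norm and call an integer vector \emph{primitive} if its coordinates have greatest common divisor $1$.

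Implied constants may depend on the curve and on the choices attached to it. They do not depend on $q$ unless this is indicated. The parameter $N$ is always sufficiently large in terms of $q$.

\section{Background and preliminary results}

\subsection{A weighted sieve}
We use the fundamental lemma of sieve theory in the following form~\cite[Theorem~18.11]{Ko}. Let $\CP$ be a set of primes up to $z$, and attach to each $p\in\CP$ a condition on the elements of a finite set. Suppose that, for each squarefree $d$ composed of primes in $\CP$, exactly $Y\prod_{p\mid d}\rho(p)+r_d$ elements satisfy the conditions at all $p\mid d$, where $0\leq\rho(p)\leq\min(1/2,10/p)$. Then, for $u\geq1$, the number of elements that satisfy none of the conditions is
\begin{equation}\label{E:fundamental}
\big(1+O(u^{-u/2})\big)\,Y\prod_{p\in\CP}(1-\rho(p))+O\Big(\sum_{d\leq z^u}|r_d|\Big),
\end{equation}
with absolute implied constants.

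\begin{lemma}\label{L:sieve}
There is an absolute constant $\delta_0\in(0,1/10)$ with the following property. Let $r\in\{1,2\}$, let $B\subset\R^r$ be an axis-parallel cube of side $X\geq1$, let $Q\leq X^{1/2}$ be a positive integer, and let $a\in\Z^r$. Let $\CP$ be a set of primes $20<p\leq X$ not dividing $Q$. For $p\in\CP$, let $F_p\colon(\Z/p^2\Z)^r\to[0,1]$ have mean $\overline F_p$ and equal $1$ outside a set of density at most $10/p$. Then
$$
\sum_{\substack{v\in B\cap\Z^r\\ v\equiv a\ (\mathrm{mod}\ Q)}}\ \prod_{p\in\CP}F_p(v)\ll\Big(\frac XQ\Big)^r\prod_{p\in\CP}\overline F_p.
$$
The corresponding lower bound holds if $X$ is large and all primes in $\CP$ are at most $X^{\delta_0}$. All constants are absolute.
\end{lemma}

\begin{proof}
The upper bound is trivial for bounded $X$. Removing the primes in $(X^{\delta_0},X]$ can only increase the left side and changes the right side by a bounded factor. So we may assume that $X$ is large and all primes in $\CP$ are at most $z:=X^{\delta_0}$.

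Suppose first that every $F_p$ takes values in $\{0,1\}$. Counting lattice points in classes modulo $Qd^2$, we can apply \eqref{E:fundamental} with $Y=(X/Q)^r$, $\rho(p)=1-\overline F_p$, and $r_d\ll d^4(X/Q)^{r-1}$. Fix $u$ so that the relative error in the main term is at most $1/2$, and put $\delta_0:=1/(20u)$. The remainder is $O(z^{5u}(X/Q)^{r-1})=O(YX^{-1/4})$. This is negligible, since $\prod_p\overline F_p\gg(\log X)^{-10}$.

In general, let $U_p$, $p\in\CP$, be independent and uniformly distributed on $[0,1]$. Apply the first case to the functions $1_{\{F_p\geq U_p\}}$ and take expectations.
\end{proof}

\subsection{Rational points on curves}\label{SS:curves}
A geometrically irreducible curve of degree $d$ has $O(B^{2/d})$ rational points of height at most $B$; see~\cite{Wa}. An irreducible curve that is not geometrically irreducible has finitely many rational points. Consequently, if an irreducible curve is neither a line nor a conic, then
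\begin{equation}\label{E:summable}
\sum_{u\text{ a primitive solution}}\frac1{\Ht(u)}<\infty.
\end{equation}

A non-degenerate conic is the isomorphic image of $\Proj^1$ under a map $(P_1:\cdots:P_s)$, where
$$P_i(m,n)=a_im^2+a_i'mn+a_i''n^2\in\Z[m,n]$$
are pairwise non-proportional and span the space of binary quadratic forms. After a unimodular substitution, all $a_i$ are non-zero. Since $m^2$ and $n^2$ are rational combinations of the $P_i$, there is $G\in\N$ such that every primitive solution has the form
\begin{equation}\label{E:param}
u=\pm\frac1g\big(P_1(v),\dots,P_s(v)\big),\qquad v\in\Z^2\text{ primitive},\quad g\mid G,\quad \Ht(u)\asymp\|v\|^2.
\end{equation}
The zeros of $P_i$ correspond to the points of the conic with $x_i=0$. Thus the conic is exceptional precisely when $s=3$ and $P_1,P_2,P_3$ are irreducible with the same splitting field.

We call a prime $p$ \emph{good} if $p>20$, $p\nmid Ga_1\cdots a_s$, and the product of the distinct primitive irreducible factors of $P_1\cdots P_s$ has no repeated factor modulo $p$. All but finitely many primes are good. Suppose that, on the good primes, $f(p)$ depends only on which of the $P_i$ have a zero in $\Proj^1(\F_p)$. By quadratic reciprocity and Mertens' theorem in progressions,
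\begin{equation}\label{E:mertens}
\sum_{p\leq y}\frac{f(p)}p=\langle f\rangle\log\log y+O(1)\qquad(y\geq2),
\end{equation}
where $\langle f\rangle$ is the mean of $f$ over the primes.

\subsection{Normal orders at all scales}
For a bounded function $t\colon\P\to\R$ and $\ell\in\N$, put
$$h_t(n,y):=\sum_{p\leq y}t(p)\nu_p(n),\qquad y_\ell:=\exp(\exp(\ell^2)).$$

\begin{lemma}\label{L:normal}
Given $t$ and $\eta,\e>0$, there exists $\ell_0$ such that the following holds for every $q\in\CQ$. All $n\in\N_q$ outside a set of upper density at most $\e/q$ satisfy
\begin{equation}\label{E:normal}
h_t(n,y_\ell)\leq\sum_{p\leq y_\ell}\frac{t(p)}p+\eta\ell^2\quad\text{whenever }\ell\geq\ell_0\text{ and }y_\ell\leq n.
\end{equation}
\end{lemma}

\begin{proof}
Let $E_\ell$ be the set of $n\geq y_\ell$ for which the inequality fails. The Tur\'an--Kubilius inequality gives
$$\sum_{n\leq N}\Big|h_t(n,y_\ell)-\sum_{p\leq y_\ell}\frac{t(p)}p\Big|^2\ll N\ell^2\qquad(y_\ell\leq N).$$
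Hence $|E_\ell\cap[N]|\ll_\eta N/\ell^2$ for all $N$ and $\ell$.

Now fix $\ell$ and choose $n$ uniformly from $\N_q\cap[N]$. As $N\to\infty$, the valuations $\nu_p(n)$ with $p\leq y_\ell$, $p\neq q$, become independent geometric variables of mean $1/(p-1)$, while $\nu_q(n)=0$ if $q$ is prime. Chebyshev's inequality gives $\ud(E_\ell\cap\N_q)\ll_\eta1/(q\ell^2)$. We use this for $\ell_0\leq\ell\leq\ell_1$ and the first bound for $\ell>\ell_1$. The union of the sets $E_\ell\cap\N_q$, $\ell\geq\ell_0$, then has upper density $\ll_\eta1/(q\ell_0)+1/\ell_1$. Let $\ell_1\to\infty$ and take $\ell_0$ large.
\end{proof}

\section{Proof sketch for a model conic}
This section is heuristic and is not used later. It explains why three forms with a common splitting field behave differently from four. The conic \eqref{E:model} is parametrized by
$$(m-n)^2+n^2,\qquad m^2+n^2,\qquad (m+n)^2+n^2.$$
A typical integer is the product of a sum of two squares and an integer composed of primes $p\equiv3\pmod4$. The second factor can be absorbed in the dilation parameter $k$. So we look for pairs $(m,n)$ at which all three forms are typical sums of two squares.

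Put $L:=\log X$. A typical sum of two squares of size $X^2$ has about $\frac12\log L$ prime factors, and hence about $L^{(\log2)/2}$ representations. In contrast, the value of one of our forms at a random point of size $X$ has about $\log L$ prime factors. It has only half as many with probability about $L^{-(1-\log2)/2}$. With $s$ forms, a typical value of the first should therefore extend to about $L^{\kappa_s}$ typical solutions, where
$$\kappa_s=\frac{s\log2-(s-1)}2.$$
We have $\kappa_3=0.039\ldots>0$ and $\kappa_4=-0.113\ldots<0$. The inequality $3\log2>2$ is what controls the diagonal terms in Section~\ref{S:positive}.

\section{Proof of the main theorem for non-exceptional curves}\label{S:negative}
Here we prove Theorem~\ref{T:main}(i).

\begin{definition}
A family $\CS$ of primitive solutions is \emph{removable} if for every $\e>0$ there exists $H$ with the following property. For every $q\in\CQ$, some $E\subset\N_q$ with $\ud(E)\leq\e/q$ contains a coordinate of every vector $ku\in\N_q^s$ with $k\in\N$, $u\in\CS$, and $\Ht(u)>H$.
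\end{definition}

A finite union of removable families is removable. Taking $A=\N_q\setminus E$, we see that our task is to show that the family of all primitive solutions is removable.

\subsection{Sparse families}
\begin{lemma}\label{L:sparse}
If $\sum_{u\in\CS}1/\Ht(u)<\infty$, then $\CS$ is removable.
\end{lemma}

\begin{proof}
Let $E$ consist of the largest coordinates of the vectors $ku$ in the definition. For a given $u$, the integer $k$ lies in at most one class modulo $q$. Hence
$$|E\cap[N]|\leq\sum_{u\in\CS,\ H<\Ht(u)\leq N}\Big(\frac N{q\Ht(u)}+1\Big).$$
The convergence of the series implies that this sum has $o(N)$ terms. Thus $\ud(E)\leq\e/q$ once $H$ is large in terms of $\e$.
\end{proof}

By \eqref{E:summable}, it remains to treat conics, for which we use the notation of Section~\ref{SS:curves}.

Suppose first that some $P_i$ is a constant multiple of $\lambda^2$, where $\lambda$ is a primitive linear form. The elements of $\N_q$ divisible by the square of an integer greater than $D$ have upper density at most $1/(qD)$. We discard them, with $D$ large in terms of $\e$. In \eqref{E:param}, the coordinate $u_i$ is divisible by the square of $\lambda(v)/\gcd(\lambda(v),G)$. So only solutions with $|\lambda(v)|\leq GD$ survive. There are $O_D(X)$ such vectors $v$ with $\|v\|\leq X$, and Lemma~\ref{L:sparse} applies to them.

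From now on, every $P_i$ has non-zero discriminant.

\subsection{A criterion for conics}
We call functions $t_1,\dots,t_s\colon\P\to\R$ \emph{admissible} if the following conditions hold.
\begin{enumerate}[(a)]
\item At most four of them are not identically zero. They vanish at the primes that are not good, and at a good prime their values depend only on which of the forms have a zero in $\Proj^1(\F_p)$.
\item We have $t_i(p)\geq0$ whenever $P_i$ has a zero in $\Proj^1(\F_p)$, and
$$\tau(p):=t_1(p)+\dots+t_s(p)\geq0\quad\text{for all }p.$$
\end{enumerate}
For such functions we define
$$
\sigma(p):=\sum_{\zeta\in\Proj^1(\F_p)}\Big(1-\exp\Big(-\sum_{i\colon P_i(\zeta)=0}t_i(p)\Big)\Big),\qquad
\gamma(p):=1-e^{-\tau(p)}+\sigma(p)-\tau(p).
$$

\begin{proposition}\label{P:criterion}
If $\langle\gamma\rangle>1$ for some admissible functions, then the family of all primitive solutions is removable.
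\end{proposition}

\begin{proof}
Write $\langle\gamma\rangle=\gamma_1+\gamma_2$, where $\gamma_1:=\langle1-e^{-\tau}\rangle\in[0,1)$ and $\gamma_2:=\langle\sigma-\tau\rangle$. Fix $\eta>0$ with
\begin{equation}\label{E:eta}
\gamma_1+\gamma_2-s\eta>1+2\eta.
\end{equation}

\smallskip
{\bf Step 1 (Small coordinates and abnormal integers).}
Since $a_i\neq0$, for each $n$ there are $O(X^{1/2})$ integers $m$ with $|P_i(m,n)|\leq2GX$. So $O(X^{3/2})$ vectors with $X\leq\|v\|<2X$ satisfy $|P_i(v)|<G\|v\|$ for some $i$. The corresponding solutions are removable by Lemma~\ref{L:sparse}. In all other solutions, every coordinate is at least $\|v\|$.

Given $\e>0$, apply Lemma~\ref{L:normal} to each $t_i$ with $\e/(2s)$ in place of $\e$, take the largest $\ell_0$, and discard the resulting sets. Let $\mathcal N\subset\N_q$ be what remains. For $X$ a power of two, let $Z(X,N)$ count the remaining solutions $ku\in(\mathcal N\cap[N])^s$ with $X\leq\|v\|<2X$. It suffices to prove that
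\begin{equation}\label{E:goal}
\limsup_{N\to\infty}\frac qN\sum_{X\geq X_0}Z(X,N)\ll(\log X_0)^{-\eta}
\end{equation}
for all $X_0$ large in terms of $\ell_0$. Indeed, we can then discard the largest coordinate of each of these solutions.

\smallskip
{\bf Step 2 (Rankin's trick).}
Let $\ell$ be maximal with $y:=y_\ell\leq X$. Then $\ell\geq\ell_0$ and $\ell^2=(1+o(1))\log\log X$. For a solution counted by $Z(X,N)$, we add the inequalities \eqref{E:normal} for the pairs $(t_i,ku_i)$. As the $t_i$ vanish at the primes dividing $G$, this gives
$$h_\tau(k,y)+\sum_{i=1}^sh_{t_i}(P_i(v),y)\leq\sum_{p\leq y}\frac{\tau(p)}p+s\eta\ell^2.$$
Let $F_p(v):=\exp\big(-\sum_{i\colon p\mid P_i(v)}t_i(p)\big)$ if $v\not\equiv0\pmod p$, and $F_p(v):=1$ otherwise. By (b), we have $0\leq F_p\leq1$ and
\begin{equation}\label{E:rankin}
1\ll e^{(\langle\tau\rangle+s\eta)\ell^2}\prod_{p\leq y,\ p\mid k}e^{-\tau(p)}\prod_{p\leq y}F_p(v).
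\end{equation}
The function $F_p$ differs from $1$ on at most eight lines modulo $p$, and its mean is $1-\sigma(p)/p+O(p^{-2})$. By Lemma~\ref{L:sieve} and \eqref{E:mertens}, the sum of the last product over $\|v\|<2X$ is $O(X^2e^{-\langle\sigma\rangle\ell^2})$. Also $k\leq Y:=C_0N/X^2$ for a constant $C_0$, and $v$ determines $k$ modulo $q$. Summing \eqref{E:rankin}, we obtain
\begin{equation}\label{E:Z}
Z(X,N)\ll X^2e^{(-\gamma_2+s\eta)\ell^2}\max_a\sum_{\substack{k\leq Y\\ k\equiv a\ (\mathrm{mod}\ q)}}\ \prod_{p\leq y,\ p\mid k}e^{-\tau(p)}.
\end{equation}

\smallskip
{\bf Step 3 (Summing over the scales).}
If $X\leq N^{1/4}$, then $Y\gg N^{1/2}$. Lemma~\ref{L:sieve} with $Q=q$ bounds the inner sum in \eqref{E:Z} by $O(Ye^{-\gamma_1\ell^2}/q)$; omitting the prime $q$ costs a bounded factor. By \eqref{E:eta},
$$Z(X,N)\ll\frac Nq(\log X)^{-1-\eta},$$
and these terms are acceptable in \eqref{E:goal}.

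If $X>N^{1/4}$, we may assume that $Y\geq1$. We ignore the congruence and sieve only by the primes up to $\min(y,2Y)$. The inner sum is then $\ll Y(e^{-\gamma_1\ell^2}+(\log2Y)^{-\gamma_1})$. The numbers $Y$ form a geometric progression with $O(\log N)$ terms, and $\gamma_1<1$. So the total contribution of this range is at most
$$N(\log N)^{1-\gamma_1-\gamma_2+s\eta+o(1)}=o(N).$$
This proves \eqref{E:goal}.
\end{proof}

\subsection{Choosing the weights}
We now verify the criterion for every non-exceptional conic. Let $K_i$ be the splitting field of $P_i$, which is $\Q$ or a quadratic field. We relabel the forms as needed, consider only good primes, and set all unspecified values $t_i(p)$ equal to zero.

\smallskip
\emph{Case 1: $K_1\neq K_2$.} The forms $P_1,P_2$ are coprime. The primes modulo which exactly one of them splits have density $1/2$. At these primes, give the split form the weight $\log4$ and the other the weight $-\log4$. Then $\tau(p)=0$ and $\gamma(p)=3/2$. The primes modulo which both split have density at least $1/4$. There we take $t_1(p)=t_2(p)=\log2$, which gives $\gamma(p)=11/4-2\log2>1.36$. Thus $\langle\gamma\rangle>3/4+0.34>1$.

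\smallskip
\emph{Case 2: all $K_i$ equal $\Q$, and $P_1,P_2$ are coprime.} Take $t_1(p)=t_2(p)=\log2$. Then $\langle\gamma\rangle=11/4-2\log2>1$.

\smallskip
\emph{Case 3: all $K_i$ equal $\Q$, and any two forms have a common zero.} The zero sets are distinct pairs that meet pairwise. They have no common point, because the forms span all binary quadratic forms. Hence $s=3$ and, up to scalars, the forms are $\lambda_1\lambda_2$, $\lambda_1\lambda_3$, $\lambda_2\lambda_3$ with pairwise non-proportional linear forms $\lambda_j$. Taking every $t_i(p)$ equal to $\log(3/2)$, we get
$$\langle\gamma\rangle=\frac{19}{27}+3\cdot\frac59-3\log\frac32>1.15.$$

\smallskip
\emph{Case 4: all $K_i$ equal the same quadratic field $K$.} Since the conic is not exceptional, $s\geq4$. The forms are pairwise coprime. Take $t_1(p)=\dots=t_4(p)=\log2$ at the primes that split in $K$. Then
$$\langle\gamma\rangle=\frac12\Big(\frac{15}{16}+8\cdot\frac12-4\log2\Big)>1.08.$$

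\smallskip
These cases are exhaustive, so Theorem~\ref{T:main}(i) follows. \qed

\section{Proof of the main theorem for lines and exceptional conics}\label{S:positive}
Here we prove Theorem~\ref{T:main}(ii). Two coordinates agree at only finitely many points of a non-degenerate curve. So all solutions of large enough height are non-trivial.

\subsection{Lines}
Parametrize the line by integral linear forms $\lambda_1,\dots,\lambda_s$, and choose a square $\CB\subset\R^2$ on which $0<\lambda_i\leq1$ for all $i$. The square $N\CB$ contains $\gg N^2$ lattice points, and each $\lambda_i$ takes any given value on $O(N)$ of them. If $c$ is small and $|A\cap[N]|>(1-c)N$, then $\gg N^2$ of these points give solutions in $A$. Only $O_H(N)$ of them have height at most $H$.

If $\one\in C$, the line contains all points $(n+c_1q:\cdots:n+c_sq)$ for some distinct integers $c_i$. When $c<1/s$ and $A\subset\N_q$ has $\ud(A)>(1-c)/q$, all these coordinates lie in $A$ for infinitely many $n$. The heights tend to infinity with $n$.

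\subsection{Weights for an exceptional conic}
Let $P_1,P_2,P_3$ be as in Section~\ref{SS:curves}, with discriminants $D_1,D_2,D_3$ and common splitting field $K$. After a common change of sign, all three are positive on a closed axis-parallel square $\CB\subset\R^2$. Write $\Nm$ for the norm of $K/\Q$ and $\alpha\mapsto\overline\alpha$ for the conjugation. The maps
$$\iota_i(m,n):=2a_im+(a_i'+\sqrt{D_i})n$$
embed $\Z^2$ in the ring of integers $\CO_K$ with finite index, and $\Nm\iota_i(v)=4a_iP_i(v)$.

Fix $M\in\N$ divisible by all primes that are not good, by the discriminant of $K$, by the three indices, and by each $(2a_i)^2$. If $v\equiv(1,0)\pmod M$, then $\iota_i(v)$ and $2a_i$ have the same valuation at every prime ideal dividing $M$.

We treat both assertions of the theorem together. For $q=1$, put $\Lambda_q:=\Z^2$. For the second assertion, choose $v_1\in\Z^2$ with $P_1(v_1)=P_2(v_1)=P_3(v_1)\neq0$, let $q\nmid MP_1(v_1)$ be prime, and put
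$$\Lambda_q:=\{v\in\Z^2\colon v\equiv jv_1\ (\mathrm{mod}\ q)\text{ for some }j\text{ coprime to }q\}.$$
In both cases $\Lambda_q$ is a union of $\asymp q$ classes modulo $q$. On it, the three values $P_i(v)$ are congruent modulo $q$ and coprime to $q$.

Let $\delta>0$ be a small constant, and set
$$L:=\log N,\qquad y:=N^\delta,\qquad\CP:=\{p\leq y\colon p\nmid Mq\}.$$
For $N^{1/8}\leq X\leq N^{1/4}$, let $\CV_X$ be the set of $v\in X\CB\cap\Lambda_q$ such that $v\equiv(1,0)\pmod M$ and $p^2\nmid P_i(v)$ for all $p\in\CP$ and all $i$. A prime of $\CP$ that divides $P_i(v)$, with $v\in\CV_X$, splits in $K$.

\begin{proposition}\label{P:weight}
There is $\delta\in(0,\delta_0/10]$, independent of $q$, such that for large $N$ and every $X\in[N^{1/8},N^{1/4}]$, some function $w_X\colon\CV_X\to[0,1]$ satisfies
\begin{equation}\label{E:first}
\sum_vw_X(v)\asymp\frac{X^2}{qL^{3/2}}
\end{equation}
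and
\begin{equation}\label{E:second}
\sum_{P_i(v)=P_i(v')}w_X(v)\,w_X(v')\ll\frac{X^2}{q^2L^{5/2}}\qquad(i=1,2,3).
\end{equation}
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{T:main}(ii) from Proposition~\ref{P:weight}]
Choose $C_1$ with $P_i\leq C_1$ on $\CB$ for all $i$. Consider the triples $(X,v,k)$ in which $X\in[N^{1/8},N^{1/4}]$ is a power of two, $v\in\CV_X$, and $k\leq N/(C_1X^2)$ is a positive integer that has no split prime factor in $\CP$ and satisfies $kP_1(v)\equiv1\pmod q$. Each triple gives a solution $(kP_i(v))_i$ in $\N_q\cap[N]$, and we assign it the weight $w_X(v)$.

By Lemma~\ref{L:sieve}, the number of choices of $k$ for given $X,v$ is
\begin{equation}\label{E:kcount}
\asymp\frac N{qX^2L^{1/2}}.
\end{equation}
There are $\asymp L$ values of $X$, so by \eqref{E:first} the total weight is $W\asymp N/(q^2L)$.

Let $W_i(x)$ be the weight of the triples with $kP_i(v)=x$. We claim that $x$ determines $(X,k,b)$, where $b:=P_i(v)$, up to $O(1)$ possibilities. The valuations of $b$ at the primes dividing $Mq$ are fixed. They vanish at the inert primes of $\CP$, and they agree with those of $x$ at the split primes of $\CP$. Finally, $x$ has at most $1/\delta$ prime factors above $y$, counted with multiplicity. So there are $O(1)$ choices of $b$, and the claim follows from $b\asymp X^2$.

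The Cauchy--Schwarz inequality, \eqref{E:second}, and \eqref{E:kcount} now give
$$\sum_xW_i(x)^2\ll\sum_X\frac N{qX^2L^{1/2}}\cdot\frac{X^2}{q^2L^{5/2}}\ll\frac N{q^3L^2}\ll\frac qN\,W^2.$$
Suppose that $A\subset\N_q$ and $\ud(A)>(1-c)/q$. For infinitely many $N$, the set $E:=(\N_q\cap[N])\setminus A$ has at most $2cN/q$ elements. For these $N$, Cauchy--Schwarz gives $\sum_{x\in E}W_i(x)\ll c^{1/2}W$. If $c$ is small enough, independently of $q$, the triples that give solutions in $A$ therefore have weight at least $W/2$.

Solutions of height at most $H$ come from vectors $v$ on finitely many lines through the origin. Their weight is $\ll_H\sum_XN/X\ll N^{7/8}=o(W)$. Hence $A$ contains solutions of height greater than $H$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:weight}}
We fix $X$ and write $w$ for $w_X$.

\smallskip
{\bf Step 1 (Construction and first moment).}
For $p\in\CP$, define
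$$F_p(v):=\begin{cases}0&\text{if }p^2\mid P_i(v)\text{ for some }i,\\ 2^{-|\{i\colon p\mid P_i(v)\}|}&\text{otherwise.}\end{cases}$$
If $p$ splits in $K$, the three forms vanish on six distinct lines modulo $p$, so $\overline F_p=1-3/p+O(p^{-2})$. If $p$ is inert, then $\overline F_p=1-p^{-2}$. Put $w_0:=\prod_{p\in\CP}F_p$ on $\CV_X$. For $\delta\leq\delta_0/10$, Lemma~\ref{L:sieve}, applied to $\asymp q$ classes modulo $Mq$, gives
$$W_0:=\sum_{v\in\CV_X}w_0(v)\asymp\frac{X^2}{q(\log y)^{3/2}}.$$

Let $S_i(v)$ be the product of the primes in $\CP$ that divide $P_i(v)$. The condition $p\mid P_i(v)$ restricts $v$ to $O(p)$ classes modulo $p$. By Lemma~\ref{L:sieve} with $Q=Mqp$, these vectors have $w_0$-weight $O(W_0/p)$. Consequently
$$\sum_vw_0(v)\log S_i(v)\ll W_0\sum_{p\leq y}\frac{\log p}p\ll\delta W_0\log X.$$
So far the implied constants do not depend on $\delta$. We now fix $\delta$ so small that the vectors with $S_i(v)>X^{1/10}$ for some $i$ have weight at most $W_0/4$.

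Next we apply Lemma~\ref{L:sieve} with $F_p$ multiplied by $0.98$ on the zeros of $P_i$ modulo $p$. This lowers its mean by $0.02/p+O(p^{-2})$ at each split prime. Therefore
$$\sum_{\omega(S_i(v))<0.49\log L}w_0(v)\leq0.98^{-0.49\log L}\sum_vw_0(v)\,0.98^{\omega(S_i(v))}\ll W_0\,L^{-0.49\log0.98-0.01}.$$
This is $o(W_0)$, because $-0.49\log0.98<0.0099$.

Define $w(v):=w_0(v)$ if
$$S_i(v)\leq X^{1/10}\quad\text{and}\quad\omega(S_i(v))\geq0.49\log L\qquad(i=1,2,3),$$
and $w(v):=0$ otherwise. Then \eqref{E:first} holds. Moreover,
\begin{equation}\label{E:sup}
w(v)\leq L^{-1.47\log2}\leq L^{-1.01}.
\end{equation}

\smallskip
{\bf Step 2 (Parametrizing pairs with the same value).}
By symmetry, it suffices to prove \eqref{E:second} for $i=1$. We identify $\Q^2$ with $K$ through $\iota_1$, so that $K^\times$ acts linearly on $\Q^2$. Write $\alpha:=\iota_1(v)$ and $\alpha':=\iota_1(v')$.

The value $P_1(v)$ has $O(1)$ prime factors above $y$, counted with multiplicity. So it determines, up to $O(1)$ possibilities, the part of the ideal $(\alpha)$ that lies over primes greater than $y$. By Cauchy--Schwarz, we lose only a constant factor if we restrict the sum in \eqref{E:second} to pairs for which this part is the same for $\alpha$ and $\alpha'$.

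Take such a pair with $w(v)w(v')\neq0$, and let $g:=\alpha'/\alpha$. Then $\Nm g=1$, and $g$ has valuation zero at all prime ideals not lying over $\CP$. If $p\in\CP$ divides $P_1(v)$, each of $\alpha,\alpha'$ is divisible by exactly one of the two prime ideals over $p$, and only to the first power. Hence
$$(g)=\overline{\mathfrak d}\,\mathfrak d^{-1},\qquad\mathfrak d\mid(\alpha),\qquad d:=\Nm\mathfrak d\ \text{ divides }S_1(v),$$
where $\mathfrak d$ is an integral ideal coprime to its conjugate. In particular, $d\leq X^{1/10}$.

By Hilbert's Theorem~90, $g=\overline\xi/\xi$ for some $\xi\in\CO_K$ that is not divisible by any rational prime. Comparing factorizations, $(\xi)$ is the product of $\mathfrak d$ and distinct ramified prime ideals. Thus $\xi$ determines $\mathfrak d$, we have $|\Nm\xi|\asymp d$, and
$$4^{-\omega(d)}=\theta(\xi):=\prod_{p\mid\Nm\xi,\ p\nmid M}\frac14.$$
All conjugates of $\alpha$ and $\alpha'$ have absolute value $\asymp X$, so $|\xi|\asymp|\overline\xi|$. Identifying $\CO_K$ with $\Z^2$ by an integral basis, we conclude that $d\asymp\|\xi\|^2$.

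When $q$ is prime, the relations $v,v'\in\Lambda_q$ and $P_1(v)=P_1(v')$ imply $v'\equiv\pm v\pmod q$. Since $\alpha'\xi=\alpha\overline\xi$ and $\alpha$ is invertible modulo $q$, we get $\overline\xi\equiv\pm\xi\pmod q$. Let $\Xi_q$ be the set of $\xi\in\CO_K$ satisfying this congruence, with $\Xi_1:=\CO_K$. It is a union of at most $2q$ classes modulo $q$.

\smallskip
{\bf Step 3 (The degenerate pairs).}
Let $U:=P_2P_3$, and let $R_0(\xi)$ be the resultant of the quartic forms $v\mapsto U(v)$ and $v\mapsto U(\overline\xi^{\,2}v)$. It is a form in the two coordinates of $\xi$, with coefficients in $\Z[1/M]$.

Use $\alpha/\overline\alpha$, a ratio of two linear forms in $v$, as a coordinate on $\Proj^1$ over $K$. The zeros of $P_1$ are $0$ and $\infty$, so the four zeros of $U$ lie in $K^\times$. Multiplication by $\overline\xi^{\,2}$ multiplies this coordinate by $g^2$. Hence, for $\xi\neq0$, we have $R_0(\xi)=0$ only when $g^2$ is a ratio of two zeros of $U$. This leaves finitely many values of $g$, among them $g=1$. In particular, $R_0$ is not the zero form.

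By \eqref{E:first} and \eqref{E:sup}, these values of $g$ contribute
$$\ll L^{-1.01}\sum_vw(v)\ll\frac{X^2}{qL^{2.51}}$$
to \eqref{E:second}. This is acceptable once $N$ is large in terms of $q$.

For the remaining pairs, put $R(\xi):=M^j\,\Nm(\xi)\,R_0(\xi)$, where $j\geq1$ is fixed so that $R$ has integer coefficients. Then $R(\xi)\neq0$.

\smallskip
{\bf Step 4 (Sieving in $v$).}
Fix $\xi$ with $R(\xi)\neq0$, and let $T(\xi)$ be the contribution of the corresponding pairs $(v,gv)$. Each prime dividing $d$ contributes a factor $1/4$ to $w(v)w(gv)$. If $p\in\CP$ does not divide $R(\xi)$, then $g$ acts invertibly on $(\Z/p^2\Z)^2$. We have
$$w(v)\,w(gv)\leq\theta(\xi)\prod_{p\in\CP,\ p\nmid R(\xi)}F_p(v)F_p(gv).$$

Consider a split prime in this product. Since $P_1(gv)=P_1(v)$, the local factor is $1/4$ on the two lines where $P_1$ vanishes. It is $1/2$ on the eight lines where $U(v)U(gv)$ vanishes. Both statements hold outside a set of density $O(p^{-2})$. The ten lines are distinct, because $p$ is good, $p\nmid R(\xi)$, and $g$ is a rational multiple of $\overline\xi^{\,2}$. The mean of the local factor is therefore
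$$1-\frac{2\cdot\frac34+8\cdot\frac12}p+O(p^{-2})=1-\frac{11}{2p}+O(p^{-2}).$$

The conditions $v\in\Lambda_q$ and $\mathfrak d\mid(\alpha)$ restrict $v$ to $O(qd)$ classes modulo $qd$. Since $d\leq X^{1/10}$, Lemma~\ref{L:sieve} applies to each class and gives
\begin{equation}\label{E:T}
T(\xi)\ll\frac{X^2}{qL^{11/4}}\cdot\frac{\theta(\xi)\,\mathfrak S(\xi)}{\|\xi\|^2},\qquad\mathfrak S(\xi):=\prod_{p\mid R(\xi)}\Big(1+\frac6p\Big).
\end{equation}

\smallskip
{\bf Step 5 (Sieving in $\xi$).}
We claim that, for $\Delta\geq2q^4$,
\begin{equation}\label{E:xi}
\sum_{\substack{\xi\in\Xi_q,\ R(\xi)\neq0\\ \Delta\leq\|\xi\|<2\Delta}}\theta(\xi)\,\mathfrak S(\xi)\ll\frac{\Delta^2}{q(\log\Delta)^{3/4}}.
\end{equation}
Expand the product $\mathfrak S(\xi)$ according to its largest prime. The non-zero integer $R(\xi)$ has $O(1)$ prime factors above $\Delta^{1/4}$, so
$$\mathfrak S(\xi)=1+\sum_{p\mid R(\xi)}\frac6p\prod_{p'\mid R(\xi),\ p'<p}\Big(1+\frac6{p'}\Big)\ll1+\sum_{\substack{p\mid R(\xi)\\ p\leq\Delta^{1/4},\ p\neq q}}\frac{(\log p)^6}p.$$
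At a split prime $p\nmid M$, the local factor of $\theta$ has mean $1-3/(2p)+O(p^{-2})$. By Lemma~\ref{L:sieve} with $Q=q$, the sum of $\theta(\xi)$ over $\xi\in\Xi_q$ with $\|\xi\|<2\Delta$ is bounded by the right side of \eqref{E:xi}. The form $R$ is non-zero, so the condition $p\mid R(\xi)$ restricts $\xi$ to $O(p)$ classes modulo $p$. Under this extra condition, the same lemma with $Q=pq$ gives the same bound multiplied by $O(1/p)$. Since $\sum_p(\log p)^6/p^2$ converges, \eqref{E:xi} follows.

\smallskip
{\bf Step 6 (Conclusion).}
All relevant $\xi$ satisfy $\|\xi\|\leq X$. We sum \eqref{E:T} over dyadic ranges, using \eqref{E:xi} when $\Delta\geq2q^4$ and bounding the finitely many smaller $\xi$ trivially. This gives
$$\sum_\xi T(\xi)\ll\frac{X^2}{qL^{11/4}}\Big(O_q(1)+\frac1q\sum_{j\leq\log_2X}j^{-3/4}\Big)\ll\frac{X^2}{q^2L^{5/2}}$$
for $N$ large in terms of $q$. Together with Step~3, this proves \eqref{E:second} and completes the proof of Proposition~\ref{P:weight}. \qed

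\end{document}
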